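\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.7cm]{geometry}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\na}{\nabla}
\newcommand{\ve}{\varepsilon}
\newcommand{\ls}{\lesssim}
\newcommand{\wt}{\widetilde}
\newcommand{\ol}{\overline}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title[Bourgain-Wang solutions with long-range interaction]
{Multi-bubble Bourgain-Wang solutions to the Davey-Stewartson and Hartree equations}
\author{Claude}
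\date{Autonomous unpublished manuscript}

\subjclass[2020]{35B44, 35B40, 35Q55}
\keywords{Bourgain-Wang solutions, Davey-Stewartson system, Hartree equation, long-range interaction, multi-bubbles}

\begin{abstract}
We study $L^2$-critical cubic Schr\"odinger equations whose interaction kernel is homogeneous of degree $-2$. They include the focusing elliptic-elliptic Davey-Stewartson system and the mass-critical Hartree equation in all dimensions $d\geq3$. We construct solutions that blow up at the pseudo-conformal rate at $K$ prescribed points and leave a prescribed residue $z^*\in H^s$, $s>2$, of any size and with no symmetry. At the blow-up points we require $z^*=\na z^*=0$ if $d=2$, $z^*=0$ if $d=3,4$, and nothing if $d\geq5$. For the Davey-Stewartson system we also prove that the condition $z^*=0$ is necessary. The construction does not linearize around the ground state and uses neither its uniqueness nor its nondegeneracy.
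\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

\subsection{Introduction}

This paper concerns the $L^2$-critical Schr\"odinger equation with long-range interaction
\begin{equation}\label{equa}
 i\partial_tu+\Delta u+Uu+\cL(|u|^2)u=0
\end{equation}
on $\R^d$, $d\geq2$. Here $U$ is a real potential and $\cL$ is a Fourier multiplier whose symbol $m$ is homogeneous of degree $2-d$. Thus $\cL f=W*f$, with $W$ homogeneous of degree $-2$.

Two equations of this form have received much attention. One is the elliptic-elliptic Davey-Stewartson system (DS) on $\R^2$,
\begin{equation}\label{DS}
 i\partial_tu+\Delta u+a|u|^2u+bu\,\partial_1\psi=0,\qquad \Delta\psi=\partial_1|u|^2,
\end{equation}
which couples a packet of water waves to its mean flow \cite{DS74,GS90}. Its symbol is $m=a+b\xi_1^2/|\xi|^2$, and $b=0$ gives the cubic nonlinear Schr\"odinger equation (NLS). The other is the Hartree equation
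\begin{equation}\label{Hartree}
 i\partial_tu+\Delta u+(|x|^{-2}*|u|^2)u=0\quad\text{on }\R^d,\ d\geq3,
\end{equation}
a mean-field model which for $d=4$ has the Newtonian kernel.

Set
\[
 B(f,g):=\int g\,\cL f,\qquad E(f):=\|\na f\|_2^2-\tfrac12B(|f|^2,|f|^2).
\]
In the focusing case there is a largest number $M_*\in(0,\infty)$ such that
\begin{equation}\label{GN}
 E(f)\geq\big(1-M_*^{-1}\|f\|_2^2\big)\|\na f\|_2^2,\qquad f\in H^1.
\end{equation}
By a \emph{ground state of frequency} $\omega>0$ we mean a nonnegative $Q\in H^1$ with
\begin{equation}\label{Q}
 E(Q)=0,\qquad \|Q\|_2^2=M_*,\qquad \|\na Q\|_2^2=\omega M_*.
\end{equation}
Ground states exist, are smooth and positive, decay exponentially together with their gradient, and solve $-\Delta Q+\omega Q=\cL(Q^2)Q$; see the Appendix. Let $x_k\in\R^d$ and let $Q_k$ be a ground state of frequency $\omega_k$. When $U=0$, the pseudo-conformal symmetry gives the solution
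\begin{equation}\label{S}
 S_k(t,x)=t^{-\frac d2}Q_k\Big(\frac{x-x_k}{t}\Big)e^{\frac{i|x-x_k|^2}{4t}-\frac{i\omega_k}{t}},
\end{equation}
which blows up at the point $x_k$ at the rate $\|\na S_k(t)\|_2\sim t^{-1}$. We always place the singularity at $t=0$ and work with $t>0$. The map $u\mapsto\ol u(-t)$ turns this into forward blow-up.

For the $L^2$-critical NLS it is well understood how to superpose such bubbles. Merle \cite{M90} constructed solutions with $K$ bubbles at prescribed points. Bourgain and Wang \cite{BW97} added to one bubble a regular residue $z^*$ that vanishes to high order at the singularity. Merle, Rapha\"el and Szeftel \cite{MRS13} proved that these solutions are unstable. R\"ockner, Su and Zhang \cite{RSZ} combined several bubbles with a small flat residue for $d=1,2$, and Martel and Naumkin \cite{MN22} found a non-flat residue for $d=1$. All these solutions display the quantization $|u(t)|^2\rightharpoonup\sum m_k\delta_{x_k}+|z^*|^2$ conjectured in \cite{MR05}.

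Much less is known for long-range interactions. For \eqref{Hartree} on $\R^4$, Krieger, Lenzmann and Rapha\"el \cite{KLR09} constructed one bubble with a residue that is radial, small, smooth and flat to high order. They expected a nonradial version to hold under further implicit conditions on the residue. Again on $\R^4$, G\'omez, Schmid and Wu \cite{GSW25} and Schmid and Wu \cite{SW26} obtained several bubbles, including colliding ones, with residue zero. These works rest on the nondegeneracy of the ground state. Gu and Yang \cite{GY26} recently proved nondegeneracy for all $d\geq3$, and noted that extending the multi-bubble constructions needs further dynamical analysis.

For DS, blow-up by the virial argument, ground states and mass concentration are treated in \cite{GS90,Ci92,PSSW94,Ri11}. Blow-up at several points was simulated in \cite{BMS04} and studied in \cite{FRW18}, and multi-solitons were studied in \cite{WC17}. The ground states are in general not radial, and we know of no proof of their uniqueness or nondegeneracy for general $a,b$.

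To our knowledge, no Bourgain-Wang solution has been constructed for DS with $b\neq0$, or for the Hartree equation with $d\neq4$, with a nonradial residue, or with more than one bubble. We settle these existence problems together, for large residues and with little or no flatness. We also show that for DS some flatness is forced by the equation.

\medskip
\noindent{\bf Notations.}
We write $\|\cdot\|_s$ for the $L^s(\R^d)$ norm, $\langle f,g\rangle=\int f\ol g$, and $B_r(x)$ for the open ball. We fix the exponents
\[
 p:=\frac d{d-1},\qquad q:=\frac{6d}{3d-4}.
\]
Given distinct points $x_1,\dots,x_K$, we set $R(x):=\min\{1,|x-x_1|,\dots,|x-x_K|\}$. Sums over $k$ run from $1$ to $K$ unless otherwise indicated. The notation $O(t^\infty)$ means $O(t^N)$ for every $N$.

\subsection{Formulation of main results}

Let $K\geq1$, let $x_1,\dots,x_K\in\R^d$ be distinct, and let $\delta\in(0,1)$. We make the following hypotheses.

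\begin{enumerate}
\item[(H1)] \emph{Focusing interaction.} The symbol $m\in C^\infty(\R^d\setminus\{0\})$ is real, even and homogeneous of degree $2-d$, and $B(|f|^2,|f|^2)>0$ for some $f\in H^1$. The potential $U\in W^{1,\infty}$ is real.
\item[(H2)] \emph{Residue.} $z^*\in H^{2+\delta}$, and there is $C>0$ such that
\[
 \|z^*\|_{L^2(B_r(x_k))}\leq Cr^{2+\delta},\qquad 0<r\leq1,\ 1\leq k\leq K.
\]
\item[(H3)] \emph{Frequencies.} The numbers $\omega_1,\dots,\omega_K>0$ satisfy
\[
 2\,|\sqrt{\omega_j}-\sqrt{\omega_k}|^2<\delta\,|x_j-x_k|^2,\qquad j\neq k.
\]
\end{enumerate}

\begin{remark}\label{Rem-H}
$(i)$ If the focusing condition in (H1) fails, all $H^1$ solutions are global. For $d=2$ the condition holds exactly when $\max m>0$, as one sees by testing with strongly elongated functions.

$(ii)$ Let $\delta<\frac12$ and $z^*\in H^{2+\delta}$. By the Sobolev and Morrey embeddings, (H2) holds if $d=2$ and $z^*(x_k)=0$, $\na z^*(x_k)=0$ for all $k$. It holds if $d=3,4$ and $z^*(x_k)=0$ for all $k$. It always holds if $d\geq5$.

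$(iii)$ Hypothesis (H3) does not restrict the points. It is satisfied whenever the frequencies are equal, or are all small.
\end{remark}

Our main result is the following.

\begin{theorem}\label{Thm-main}
Let $d\geq2$ and assume {\rm(H1)--(H3)}. For each $k$, let $Q_k$ be any ground state of frequency $\omega_k$, and let $S_k$ be given by \eqref{S}. Then there exist $T>0$, a solution $u\in C((0,T];H^1)$ of \eqref{equa} and real functions $\gamma_k(t)$ such that, as $t\downarrow0$,
\begin{equation}\label{asym}
 \Big\|u(t)-\sum_ke^{i\gamma_k(t)}S_k(t)-z^*\Big\|_2
 +t\,\Big\|\na\Big(u(t)-\sum_ke^{i\gamma_k(t)}S_k(t)-z^*\Big)\Big\|_2\to0.
\end{equation}
Moreover, for some $\kappa\in(0,\delta)$ and $C>0$,
\begin{equation}\label{asym-out}
 \|u(t)-z^*\|_{H^1(\{R>t^{(1+\delta)/2}\})}\leq Ct^{\frac\kappa2}.
\end{equation}
In particular, $u$ blows up exactly at $x_1,\dots,x_K$, and
\begin{equation}\label{quant}
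 t^2\|\na u(t)\|_2^2\to M_*\sum_k\omega_k,\qquad
 |u(t)|^2\rightharpoonup M_*\sum_k\delta_{x_k}+|z^*|^2.
\end{equation}
\end{theorem}

In the plane, a long-range interaction makes some flatness necessary.

\begin{theorem}\label{Thm-nec}
Let $d=2$, assume {\rm(H1)}, and suppose that $m$ is not constant. Let $u\in C((0,T];H^1)$ solve \eqref{equa}. Let $z^*\in H^1$, $x_0\in\R^2$ and $R_0,M_0>0$. Suppose that, for a positive function $\ell(t)=o(\sqrt t)$ and as $t\downarrow0$,
\begin{equation}\label{nec-hyp}
 \int_{|x-x_0|<\ell(t)}|u(t)|^2\to M_0,\qquad
 \|u(t)-z^*\|_{H^1(\{\ell(t)<|x-x_0|<R_0\})}\to0.
\end{equation}
Then $r^{-2}\int_{B_r(x_0)}|z^*|^2\to0$ as $r\to0$. In particular, $z^*(x_0)=0$ if $z^*$ is continuous at $x_0$.
\end{theorem}

\begin{remark}
$(i)$ The solutions of Theorem \ref{Thm-main} satisfy \eqref{nec-hyp} at each $x_k$, with $M_0=M_*$. For DS, the two theorems leave undecided the smooth residues with $z^*(x_k)=0$ and $\na z^*(x_k)\neq0$.

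$(ii)$ We do not determine the phases $\gamma_k$, and we make no uniqueness claim. Near the singularities, \eqref{asym} gives convergence only in the norm adapted to the scale of the bubbles. For their more special residues, \cite{BW97,KLR09,RSZ} give sharper asymptotics.

$(iii)$ With $K=1$ and $z^*=0$, Theorem \ref{Thm-main} gives a minimal mass blow-up solution at any point and for any $U\in W^{1,\infty}$, although the pseudo-conformal symmetry is then in general lost.
\end{remark}

We now specialize to the two models, using Remark \ref{Rem-H}.

\medskip
\noindent{\bf Application 1: The Davey-Stewartson case.}

\begin{corollary}
Consider \eqref{DS} with $\max\{a,a+b\}>0$. Let $x_1,\dots,x_K$ be distinct. Let $z^*\in H^s(\R^2)$, $s>2$, vanish together with its gradient at these points. Then, for any ground states $Q_1,\dots,Q_K$ of a common frequency, there is a solution satisfying \eqref{asym} and \eqref{quant}. If $b\neq0$, no solution satisfies \eqref{nec-hyp} with a continuous residue such that $z^*(x_0)\neq0$.
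\end{corollary}

\noindent{\bf Application 2: The Hartree case.}

\begin{corollary}
Consider \eqref{Hartree}. Let $x_1,\dots,x_K$ be distinct and let $z^*\in H^s(\R^d)$, $s>2$. If $d=3,4$, assume that $z^*(x_k)=0$ for all $k$. Then, for any ground states $Q_1,\dots,Q_K$ of a common frequency, there is a solution satisfying \eqref{asym} and \eqref{quant}. In particular, for $d\geq5$ every function in $H^s$, $s>2$, is the residue of a pseudo-conformal blow-up at any finite set.
\end{corollary}

For both models we also obtain multi-solitons with prescribed radiation.

\begin{corollary}\label{Cor-sol}
Assume {\rm(H1)} with $U=0$, and {\rm(H3)}. Let $(1+|x|)^{2+\delta}u_+\in L^2$, and suppose that $\|\widehat u_+\|_{L^2(B_r(x_k/2))}\leq Cr^{2+\delta}$ for $0<r\leq1$ and all $k$. Then, for any ground states $Q_k$ of frequencies $\omega_k$, there are a solution $w\in C([s_0,\infty);L^2)\cap L^3_{loc}L^q$ of \eqref{equa} and real functions $\gamma_k(s)$ such that
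\[
 \Big\|w(s)-\sum_ke^{i\gamma_k(s)+\frac i2x_k\cdot x}Q_k(x-sx_k)-e^{is\Delta}u_+\Big\|_2\to0,\qquad s\to\infty.
\]
\end{corollary}

\noindent{\bf Sketch of Proof.}
As in \cite{M90}, we solve the equation from times $t_n\downarrow0$, prove estimates that are uniform in $n$, and pass to the limit. The estimates come from a generalized energy that combines the energy, a weighted mass and a localized virial term. Functionals of this type go back to \cite{MM06,RS11}. As in \cite{RSZ}, we subtract the energy of a regular profile from that of the solution. Three further points have to be dealt with.

\begin{enumerate}
\item[$(i)$] \emph{The shape of a bubble.} Without nondegeneracy, the energy does not control the distance to a given ground state. However, the nonlinearity depends only on $|u|$. After the quadratic phase is removed, \eqref{GN} therefore shows that the energy controls the kinetic energy of the mass current; compare \cite{B04}. By the continuity equation, this bounds the speed at which the rescaled density moves in a transport distance, as in \cite{BB00}. The speed turns out to be integrable at $t=0$, so the density stays close to $Q_k^2$. This replaces modulation theory.

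\item[$(ii)$] \emph{The action of the bubbles on the residue.} The $k$-th bubble creates the singular potential $M_*W(x-x_k)$, which need not satisfy Hardy's inequality. We do not solve a Cauchy problem with this potential. We use an explicit regular profile that vanishes on $\{R\leq\sqrt t\}$. The same potential is responsible for Theorem \ref{Thm-nec}.

\item[$(iii)$] \emph{The interaction between the bubbles.} It is only polynomially small. The weights in the generalized energy are chosen so that an estimate of order $t^\kappa$, with $\kappa<1$, already closes. No corrections to the profiles are then needed.
\end{enumerate}

Section \ref{Sec-dec} introduces the regular profile and the decomposition. Section \ref{Sec-energy} treats the localized mass, the density and the generalized energy. Theorem \ref{Thm-main} and Corollary \ref{Cor-sol} are proved in Section \ref{Sec-con}, and Theorem \ref{Thm-nec} in Section \ref{Sec-nec}. Two auxiliary facts are proved in the Appendix.

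\section{Geometrical decomposition}\label{Sec-dec}

\subsection{Preliminaries}

Away from the origin, $W$ is a smooth even function with $|W|\ls|x|^{-2}$ and $|\na W|\ls|x|^{-3}$. If $d\geq3$, this locally integrable function is the kernel of $\cL$. If $d=2$, $\cL$ is bounded on $L^s$ for $1<s<\infty$. Hence, using the Hardy-Littlewood-Sobolev inequality when $d\geq3$,
\begin{equation}\label{multi}
 |B(f,g)|\ls\|f\|_p\|g\|_p,\qquad
 \|\cL(f_1f_2)f_3\|_2\ls\|f_1\|_q\|f_2\|_q\|f_3\|_q.
\end{equation}
We also use the Gagliardo-Nirenberg inequalities
\begin{equation}\label{interp}
 \|f\|_{2p}^2\ls\|f\|_2\|\na f\|_2,\qquad \|f\|_q\ls\|f\|_2^{\frac13}\|\na f\|_2^{\frac23}.
\end{equation}

By \eqref{multi}, the cubic term is locally Lipschitz from $L^{2p}$ to its dual and from $H^1$ to $L^2$. The standard local theory \cite[Sections 4.2, 4.3 and 5.3]{C03} thus gives the following. Each $H^1$ datum has a unique maximal solution, which is continuous in $H^1$ and can be continued while its $H^1$ norm is bounded. It conserves the mass and the energy
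\[
 E_U(u):=E(u)-\int U|u|^2.
\]
Uniqueness holds among distributional solutions in $L^\infty_{loc}H^1$, and $H^2$ regularity is propagated.

The next lemma, proved in the Appendix, handles the nonlinear term in the localized virial identity.

\begin{lemma}\label{Lem-C}
Let $X\in C_c^\infty(\R^d;\R^d)$. For real $f,g\in W^{1,p}$ set
\[
 \cC(f,g):=\int\big(f\,X\cdot\na\cL g+g\,X\cdot\na\cL f\big).
\]
Then $|\cC(f,g)|\ls\|f\|_p\|g\|_p$, so $\cC$ extends to $L^p\times L^p$. If $f,g\in L^1\cap L^p$ have supports at positive distance, then
\begin{equation}\label{C-kernel}
 \cC(f,g)=\iint(X(x)-X(y))\cdot\na W(x-y)f(x)g(y)\,dxdy.
\end{equation}
If $f\in W^{1,p}$ and $X(x)=x-x_0$ on the support of $f$, then $\cC(f,f)=-2B(f,f)$.
\end{lemma}

\subsection{The regular profile}

Fix a smooth $\eta:[0,\infty)\to[0,1]$ with $\eta=0$ on $[0,\frac12]$ and $\eta=1$ on $[1,\infty)$. Set
\[
 V(x):=U(x)+M_*\sum_kW(x-x_k),\qquad H(z):=E(z)-\int V|z|^2.
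\]

\begin{lemma}\label{Lem-z}
For small $T$ there is $z\in C^1((0,T];H^2)$ such that $z(t)=0$ on $\{R\leq\sqrt t\}$ and
\begin{equation}\label{z-bdd}
 \|z\|_{H^2}+\|R^{-2}z\|_2+\|\partial_tz\|_2\ls1,\qquad \|z(t)-z^*\|_{H^1}\ls t^{\frac12}.
\end{equation}
Moreover, $F_0:=i\partial_tz+\Delta z+Vz+\cL(|z|^2)z$ satisfies
\begin{equation}\label{F0}
 \|F_0(t)\|_2\ls t^{\frac\delta2},\qquad \Big|\frac d{dt}H(z(t))\Big|\ls t^{\frac\delta2}.
\end{equation}
\end{lemma}

\begin{proof}
Let $O_r:=\bigcup_kB_r(x_k)$. Since $\delta<\frac d2$, the Sobolev and H\"older inequalities give $\|g\|_{L^2(O_r)}\ls r^\delta\|g\|_{H^\delta}$. We apply this to $\na^2z^*$ and interpolate with (H2) on each ball. This gives
\begin{equation}\label{z*-loc}
 \|\na^jz^*\|_{L^2(O_r)}\ls r^{2+\delta-j},\qquad j=0,1,2,\quad 0<r\leq1.
\end{equation}
Put
\[
 G:=\Delta z^*+\cL(|z^*|^2)z^*+Vz^*,\qquad \xi_t(x):=\prod_k\eta\Big(\frac{|x-x_k|}{2\sqrt t}\Big).
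\]
The first two terms of $G$ belong to $H^\delta$, by \eqref{multi}. For the third we use $|V|\ls R^{-2}$ and $|\na V|\ls R^{-3}$, and sum \eqref{z*-loc} over dyadic annuli:
\[
 \|Vz^*\|_{L^2(O_r)}\ls\|R^{-2}z^*\|_{L^2(O_r)}\ls r^\delta,\qquad
 \|\xi_tVz^*\|_{H^1}\ls t^{\frac{\delta-1}2}.
\]
In particular $G\in L^2$ and $\|G\|_{L^2(O_r)}\ls r^\delta$.

Cut the first two terms of $G$ at frequency $t^{-1/2}$, and the third by means of $\xi_t$. This writes $G=G'+G''$ with $\|G'\|_2\ls t^{\delta/2}$ and $\|G''\|_{H^1}\ls t^{(\delta-1)/2}$. Hence the heat flow $G_t:=e^{t\Delta}G$ satisfies
\begin{equation}\label{Gt}
 \|G_t-G\|_2+\sqrt t\,\|\na G_t\|_2+t\|\Delta G_t\|_2\ls t^{\frac\delta2},\qquad
 \|G_t\|_{L^2(O_r)}\ls r^\delta\quad(r\geq\sqrt t).
\end{equation}

Define
\[
 z(t):=\xi_t\,(z^*+itG_t),\qquad e:=z-z^*=(\xi_t-1)z^*+it\,\xi_tG_t.
\]
The function $1-\xi_t$ is supported in $\ol{O}_{2\sqrt t}$, and $|\na\xi_t|^2+|\Delta\xi_t|+|\partial_t\xi_t|\ls t^{-1}$. So \eqref{z*-loc} and \eqref{Gt} yield
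\[
 \|e\|_2\ls t,\qquad \|\Delta e\|_2+\|\partial_tz-iG\|_2\ls t^{\frac\delta2}.
\]
Summing over dyadic $r\in[\sqrt t,1]$, we also get
\[
 \|R^{-2}e\|_2\ls t^{\frac\delta2}+t\sum_rr^{\delta-2}\ls t^{\frac\delta2}.
\]
These bounds imply \eqref{z-bdd}. Next,
\[
 F_0=i(\partial_tz-iG)+\Delta e+Ve+\cL(|z|^2)z-\cL(|z^*|^2)z^*,
\]
and the last difference is $O(\|e\|_{H^1})$ in $L^2$. This proves the bound on $F_0$. Finally,
\[
 \frac d{dt}H(z)=-2\re\langle F_0-i\partial_tz,\partial_tz\rangle=-2\re\langle F_0,\partial_tz\rangle=O(t^{\frac\delta2}).\qedhere
\]
\end{proof}

\subsection{Weights and localization}

Let $L:=\max_{j\neq k}|\sqrt{\omega_j}-\sqrt{\omega_k}|/|x_j-x_k|$, with $L=0$ if $K=1$. By (H3) we can fix $\kappa$ with $2L^2<\kappa<\delta$. We introduce two weights that depend on small numbers $r_0,\ve\in(0,1)$.

\emph{The phase $\phi$.} Choose $r_1\in(0,r_0)$ and a smooth nonincreasing function $\vartheta$ with $\vartheta=1$ on $[0,r_1]$, $\vartheta=0$ on $[r_0,\infty)$ and $s|\vartheta'(s)|\leq\ve$. This is possible when $r_1/r_0$ is small. Set
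\[
 \phi(x):=\int_0^{\min_k|x-x_k|}s\,\vartheta(s)\,ds,\qquad X:=\na\phi\in C_c^\infty.
\]
Then $\phi=\frac12|x-x_k|^2$ on $B_{r_1}(x_k)$, $|X|\leq r_0$, and $-\ve I\leq\na^2\phi\leq I$.

\emph{The frequency $\omega$.} The function equal to $\sqrt{\omega_k}$ on $B_{2r_0}(x_k)$ has a Lipschitz constant $L_1$ on the union of these balls, and $L_1\to L$ as $r_0\to0$. Extend it to $\R^d$ with the same Lipschitz constant and the same infimum and supremum. Mollify at scale $r_0$, and call the square of the result $\omega(x)$. Then
\[
 \omega=\omega_k\ \text{on }B_{r_0}(x_k),\qquad \omega\approx1,\qquad |\na\omega|\leq2L_1\sqrt\omega,\qquad X\cdot\na\omega=0.
\]

The vector field $Y:=X-(\na^2\phi)X+2\na\omega$ vanishes on each $B_{r_1}(x_k)$ and satisfies $|Y|\leq2r_0+4L_1\sqrt\omega$. We can therefore fix $r_0$, $\ve$ and a number $L_2$ so that
\begin{equation}\label{beta}
 |Y|\leq4L_2\sqrt\omega,\qquad \beta:=2\ve+2L_2^2<\kappa.
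\end{equation}

Next we localize at the radius
\[
 \ell=\ell(t):=t^{\frac{1+\delta}2}.
\]
Note that $t\ll\ell\ll\sqrt t$ and $\ell=o(t^\kappa)$. We take $T$ so small that $2\ell\leq\sqrt t\leq r_1/2$ for $t\leq T$. Fix an integer $\nu$ with $(\nu-1)(1-\delta)\geq6$, and set
\[
 \alpha:=\frac\pi2\prod_k\eta\Big(\frac{|x-x_k|}\ell\Big)^\nu,\qquad
 \chi_0:=\sin\alpha,\qquad \chi_k:=\mathbf 1_{B_\ell(x_k)}\cos\alpha.
\]
These functions are smooth and $\sum_{k=0}^K\chi_k^2=1$. Also $\chi_0=0$ on $\{R\leq\ell/2\}$ and $\chi_0=1$ on $\{R\geq\ell\}$. Distinguishing the cases $\chi_0^{2/\nu}\geq t/\ell$ and $\chi_0^{2/\nu}<t/\ell$, we find
\begin{equation}\label{chi}
 \sum_{k=0}^K|\na\chi_k|^2=|\na\alpha|^2\ls\ell^{-2}\chi_0^{2-\frac2\nu}\ls\frac t\ell\,t^{-2}\chi_0^2+t.
\end{equation}

\subsection{Decomposition of the solution}

Let $t_0\in(0,T)$, and let $u$ be the solution of \eqref{equa} with the $H^2$ datum
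\begin{equation}\label{data}
 u(t_0)=z(t_0)+\sum_kS_k(t_0).
\end{equation}
We write
\[
 u=z+v,\qquad \wt v:=e^{-\frac{i\phi}{2t}}v,\qquad f_k:=\chi_k\wt v\quad(0\leq k\leq K),\qquad v_0:=\chi_0v.
\]
The corresponding densities and currents are
\begin{gather*}
 \rho:=|v|^2,\qquad \rho_k:=|f_k|^2,\qquad \zeta:=|z|^2,\qquad \sigma:=2\re(\ol zv)=2\re(\ol zv_0),\\
 J:=\im(\ol v\na v),\qquad \wt J:=\im(\ol{\wt v}\,\na\wt v)=\sum_{k=0}^K\im(\ol f_k\na f_k).
\end{gather*}
Then $\rho=\sum_{k=0}^K\rho_k$, $|u|^2=\rho+\zeta+\sigma$, and
\begin{equation}\label{J}
 J=\wt J+\frac{X\rho}{2t}.
\end{equation}
With $\Phi:=U+\cL(|u|^2)$, the function $v$ solves
\begin{equation}\label{equa-v}
 i\partial_tv+\Delta v+\Phi v=-F,\qquad F:=i\partial_tz+\Delta z+\Phi z.
\end{equation}
The source $F$ is supported in $\{R\geq\sqrt t\}$, and $v=v_0$ near this set. From \eqref{equa-v},
\begin{equation}\label{cont}
 \partial_t\rho+2\operatorname{div}J=-2\im(\ol vF).
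\end{equation}

For $1\leq k\leq K$, we define the mass defect, the energy defect and the rescaled bubble by
\[
 \mu_k:=\|f_k\|_2^2-M_*,\qquad D_k:=E(f_k)+\frac{\omega_k\mu_k}{t^2},\qquad h_k(t,y):=t^{\frac d2}f_k(t,x_k+ty).
\]
The total defect is
\[
 \cN:=\sum_k|D_k|+\|\na f_0\|_2^2+\frac1{t^2}\int\omega|f_0|^2.
\]
By \eqref{Q} and the exponential decay of $Q_k$, at time $t_0$ we have
\begin{equation}\label{initial}
 \|h_k(t_0)-e^{-i\omega_k/t_0}Q_k\|_{H^1}+|\mu_k(t_0)|+\cN(t_0)=O(t_0^\infty).
\end{equation}

Until the end of Section \ref{Sec-energy}, we assume that on an interval $[t_0,t^*]\subset(0,T]$,
\begin{equation}\label{boot}
 \cN(t)\leq t^\kappa,\qquad \sum_k|\mu_k(t)|\leq t,\qquad \sum_k\|\na h_k(t)\|_2^2\leq2M_*\sum_k\omega_k.
\end{equation}
All implicit constants are independent of $t_0$, $t^*$ and $T$. The symbol $o(1)$ stands for a quantity bounded by a nondecreasing function of $t$ that tends to $0$ with $t$ and is independent of $t_0$, $t^*$ and $T$.

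\subsection{Estimates of profiles}

\begin{lemma}\label{Lem-prof}
We have $\|v\|_2\ls1$ and
\begin{gather}
 \|v_0\|_2\ls t^{1+\frac\kappa2},\qquad \|\na v_0\|_2\ls t^{\frac\kappa2},\qquad
 \|v_0\|_q\ls t^{\frac13+\frac\kappa2},\qquad \|\rho_0\|_p\ls t^{1+\kappa},\label{v0}\\
 |\cL\rho_k-M_*W(\cdot-x_k)|\ls\ell R^{-3}\quad\text{on }\{R\geq\sqrt t\},\quad 1\leq k\leq K,\label{mono}\\
 \|F\|_2=o(t^{\frac\kappa2}),\qquad \int\rho\sum_{k=0}^K|\na\chi_k|^2=o(t^\kappa).\label{F}
\end{gather}
\end{lemma}

\begin{proof}
Since $v_0=e^{i\phi/2t}f_0$, the bound on $\|v\|_2$ and \eqref{v0} follow from \eqref{boot} and \eqref{interp}.

Let $R(x)\geq\sqrt t\geq2\ell$ and $y\in B_\ell(x_k)$. Then $|W(x-y)-W(x-x_k)|\ls\ell R(x)^{-3}$. As $\int\rho_k=M_*+O(t)$ and $t\leq\ell$, we get \eqref{mono}.

Next,
\[
 F=F_0+\sum_k\big(\cL\rho_k-M_*W(\cdot-x_k)\big)z+\cL(\rho_0+\sigma)z.
\]
By Lemma \ref{Lem-z}, $\|R^{-3}z\|_2\ls t^{-1/2}$. So \eqref{F0}, \eqref{mono}, \eqref{multi} and \eqref{v0} give
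\[
 \|F\|_2\ls t^{\frac\delta2}+\ell t^{-\frac12}+t^{\frac13+\frac\kappa2}=o(t^{\frac\kappa2}).
\]
The last bound in \eqref{F} follows from \eqref{chi} and \eqref{v0}.
\end{proof}

\section{Localized mass and generalized energy}\label{Sec-energy}

\subsection{Control of localized mass}

Fix $\theta_k\in C_c^\infty(B_{r_1}(x_k))$ with $0\leq\theta_k\leq1$ and $\theta_k=1$ on $B_{r_1/2}(x_k)$. For $1\leq k\leq K$ set
\[
 \Theta_k:=\|\na f_k\|_2^2-\|\na|f_k|\|_2^2\geq0.
\]
This quantity controls the current. Indeed, $|\im(\ol f\na f)|^2=|f|^2(|\na f|^2-|\na|f||^2)$ almost everywhere, so
\begin{equation}\label{current}
 \|\im(\ol f_k\na f_k)\|_1\ls\Theta_k^{\frac12}.
\end{equation}

\begin{proposition}\label{Prop-mass}
For $1\leq k\leq K$ we have $|\mu_k|\ls t^{2+\kappa}$ and $\Theta_k\ls t^\kappa$.
\end{proposition}

\begin{proof}
On the supports of $\na\theta_k$ and $F$ we have $v=v_0$. By \eqref{cont} and Lemma \ref{Lem-prof},
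\[
 \Big|\frac d{dt}\int\theta_k\rho\Big|\ls\|v_0\|_2\big(\|\na v_0\|_2+\|F\|_2\big)\ls t^{1+\kappa}.
\]
Moreover, $\int\theta_k\rho=M_*+\mu_k+O(\|v_0\|_2^2)$. Together with \eqref{initial}, this gives the bound on $\mu_k$.

Since $E(f_k)=\Theta_k+E(|f_k|)$, inequality \eqref{GN} applied to $|f_k|$ yields
\begin{equation}\label{Dk-low}
 D_k\geq\Theta_k+\frac{\mu_k}{t^2}\Big(\omega_k-\frac{\|\na|h_k|\|_2^2}{M_*}\Big).
\end{equation}
The last term is $O(t^\kappa)$, and $D_k\leq t^\kappa$. Hence $\Theta_k\ls t^\kappa$.
\end{proof}

\subsection{Transport of the density}

The following result takes the place of the usual modulation estimates.

\begin{theorem}\label{Thm-trans}
For $1\leq k\leq K$,
\begin{equation}\label{shape}
 \||h_k|-Q_k\|_2\ls t^{\frac\kappa8},\qquad \||h_k|-Q_k\|_{2p}=o(1),\qquad \|\na h_k\|_2^2=\omega_kM_*+o(1),
\end{equation}
and
\begin{equation}\label{Dk}
 D_k\geq-o(t^\kappa).
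\end{equation}
\end{theorem}

\begin{proof}
Let $\psi\in C^1(\R^d)$ with $|\psi|\leq1$ and $|\na\psi|\leq1$, and set
\[
 I(t):=\int\psi\Big(\frac{x-x_k}t\Big)\theta_k\,\rho\,dx=\int\psi\,|h_k|^2dy+O(t^{2+\kappa}).
\]
We differentiate using \eqref{cont}. The terms containing $\na\theta_k$ or $F$ are $O(t^{1+\kappa})$, as in the previous proof. On the support of $\theta_k$ we have $X=x-x_k$. So, by \eqref{J},
\begin{align*}
 I'(t)&=\frac1t\int\theta_k\,(\na\psi)\Big(\frac{x-x_k}t\Big)\cdot\Big(2J-\frac{x-x_k}t\rho\Big)+O(t^{1+\kappa})\\
 &=\frac2t\int\theta_k\,(\na\psi)\Big(\frac{x-x_k}t\Big)\cdot\wt J+O(t^{1+\kappa}).
\end{align*}
By \eqref{current}, Proposition \ref{Prop-mass} and \eqref{boot}, $\|\wt J\|_1\ls t^{\kappa/2}$. Thus $|I'|\ls t^{\kappa/2-1}$, which is integrable at $0$. In view of \eqref{initial}, the function $g:=|h_k|^2-Q_k^2$ satisfies
\begin{equation}\label{weak}
 \Big|\int\psi g\Big|\ls t^{\frac\kappa2},
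\end{equation}
uniformly in $\psi$.

Let $g_\tau$ be a standard mollification of $g$ at scale $\tau\leq1$. By \eqref{boot}, $\|\na g\|_1\ls1$, and so $\|g-g_\tau\|_1\ls\tau$. By duality, \eqref{weak} gives $\|g_\tau\|_1\ls\tau^{-1}t^{\kappa/2}$. Choosing $\tau=t^{\kappa/4}$, we obtain
\[
 \||h_k|-Q_k\|_2^2\leq\|g\|_1\ls t^{\frac\kappa4}.
\]
The $L^{2p}$ estimate follows from \eqref{interp} and \eqref{boot}.

By \eqref{multi} and \eqref{Q}, it follows that $\frac12B(|h_k|^2,|h_k|^2)=\omega_kM_*+o(1)$. Also,
\[
 E(h_k)=t^2D_k-\omega_k\mu_k=o(1).
\]
Hence $\|\na h_k\|_2^2=\omega_kM_*+o(1)$. The same holds for $\|\na|h_k|\|_2^2=\|\na h_k\|_2^2-t^2\Theta_k$. The last term in \eqref{Dk-low} is therefore $o(t^\kappa)$, which proves \eqref{Dk}.
\end{proof}

We can now separate the nonlinear interactions.

\begin{lemma}\label{Lem-int}
We have
\begin{align}
 \frac12B(\rho,\rho)&=\frac12\sum_kB(\rho_k,\rho_k)+M_*^2\sum_{j<k}W(x_j-x_k)+o(t^\kappa),\label{B-split}\\
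 \int\rho\,X\cdot\na\Phi&=-\sum_kB(\rho_k,\rho_k)+o(t^\kappa).\label{C-split}
\end{align}
\end{lemma}

\begin{proof}
We expand $B(\rho,\rho)$ and $\int\rho X\cdot\na\cL\rho=\frac12\cC(\rho,\rho)$ using $\rho=\sum_{k=0}^K\rho_k$.

$(i)$ \emph{Two bubbles.} For $1\leq j<k\leq K$,
\[
 B(\rho_j,\rho_k)=M_*^2W(x_j-x_k)+O(\ell).
\]
Since $|X|\leq\ell$ on both supports, \eqref{C-kernel} gives $\cC(\rho_j,\rho_k)=O(\ell)$. By Lemma \ref{Lem-C}, $\cC(\rho_k,\rho_k)=-2B(\rho_k,\rho_k)$.

$(ii)$ \emph{A bubble and the exterior part.} Write $\rho_k=\rho_k'+\rho_k''$, where $\rho_k'$ is the restriction of $\rho_k$ to $B_{\ell/4}(x_k)$. The supports of $\rho_k'$ and $\rho_0$ are at distance at least $\ell/4$, and the kernels of $B$ and $\cC$ are $O(|x-y|^{-2})$. By \eqref{shape} and $\ell/t\to\infty$,
\[
 \|\rho_k''\|_p=t^{-1}\|h_k\|_{L^{2p}(|y|\geq\ell/4t)}^2=o(t^{-1}).
\]
Hence, by \eqref{v0},
\[
 |B(\rho_k,\rho_0)|+|\cC(\rho_k,\rho_0)|\ls\ell^{-2}\|v_0\|_2^2+\|\rho_k''\|_p\|\rho_0\|_p=o(t^\kappa).
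\]
Also $|B(\rho_0,\rho_0)|+|\cC(\rho_0,\rho_0)|\ls t^{2+2\kappa}$. This proves \eqref{B-split}, and it proves \eqref{C-split} with $\cL\rho$ in place of $\Phi$.

$(iii)$ \emph{The potential and the regular profile.} It remains to treat $\Phi-\cL\rho=U+\cL(\zeta+\sigma)$. We have $|\int\rho X\cdot\na U|\ls\ell+\|v_0\|_2^2$. On $B_\ell(x_k)$,
\[
 |\na\cL(\zeta+\sigma)|\ls\int R^{-3}\big(|z|^2+|z||v_0|\big)\ls1,
\]
so $\int\rho_kX\cdot\na\cL(\zeta+\sigma)=O(\ell)$ for $k\geq1$. Finally, we integrate by parts and use \eqref{multi} and \eqref{v0}:
\[
 \Big|\int\rho_0X\cdot\na\cL(\zeta+\sigma)\Big|\ls\|v_0\|_{H^1}\|\cL(\zeta+\sigma)v_0\|_2\ls t^{\kappa+\frac13}.
\]
All these terms are $o(t^\kappa)$.
\end{proof}

\subsection{Monotonicity of generalized energy}

Set
\[
 P:=\int X\cdot J,\qquad Z:=\int|X|^2\rho,\qquad \Omega:=\int\omega\rho-M_*\sum_k\omega_k,
\]
and let $c_0:=M_*\sum_kU(x_k)+M_*^2\sum_{j<k}W(x_j-x_k)$. The generalized energy is
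\begin{equation}\label{G}
 \cG(t):=E_U(u)-H(z)+c_0-\frac Pt+\frac Z{4t^2}+\frac\Omega{t^2}.
\end{equation}
Its first term is constant in time. We will use the following identity, valid because $\omega=\omega_k$ on the support of $f_k$:
\begin{equation}\label{Omega}
 \Omega=\sum_k\omega_k\mu_k+\int\omega|f_0|^2.
\end{equation}
We will also use the IMS localization formula, in the pointwise form
\begin{equation}\label{IMS}
 \sum_{k=0}^KA(\na f_k,\na\ol f_k)=A(\na\wt v,\na\ol{\wt v})+\rho\sum_{k=0}^KA(\na\chi_k,\na\chi_k)
\end{equation}
for real symmetric matrices $A$. It follows from $\sum_{k=0}^K\chi_k\na\chi_k=0$.

\begin{proposition}[Coercivity]\label{Prop-coer}
We have $\cG=\cN+o(t^\kappa)$.
\end{proposition}

\begin{proof}
Expanding $E_U(z+v)$ gives
\begin{align*}
 E_U(u)-H(z)={}&E(v)-\int U\rho-2\re\big\langle\Delta z+Uz+\cL(\rho+\zeta+\tfrac12\sigma)z,\,v\big\rangle\\
 &-\sum_k\int\big(\cL\rho_k-M_*W(\cdot-x_k)\big)\zeta-B(\rho_0,\zeta).
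\end{align*}
In the inner product we may replace $v$ by $v_0$. The other factor is bounded in $L^2$, by \eqref{z-bdd}, \eqref{mono}, \eqref{multi} and \eqref{v0}. So the inner product is $O(t^{1+\kappa/2})$. The second line is $O(\ell\|R^{-2}z\|_2^2+\|\rho_0\|_p)=O(\ell)$. Also $\int U\rho=M_*\sum_kU(x_k)+O(\ell)$.

Since $E(\wt v)=E(v)-P/t+Z/(4t^2)$, we arrive at
\[
 \cG=E(\wt v)+M_*^2\sum_{j<k}W(x_j-x_k)+\frac\Omega{t^2}+o(t^\kappa).
\]
Now \eqref{IMS}, \eqref{F}, \eqref{B-split} and \eqref{Omega} give
\[
 \cG=\sum_kD_k+\|\na f_0\|_2^2+\frac1{t^2}\int\omega|f_0|^2+o(t^\kappa).
\]
By \eqref{Dk}, $D_k=|D_k|+o(t^\kappa)$, and the claim follows.
\end{proof}

\begin{theorem}[Almost monotonicity]\label{Thm-mono}
With $\beta$ as in \eqref{beta},
\[
 t\,\cG'(t)\leq\beta\,\cN(t)+o(t^\kappa).
\]
\end{theorem}

\begin{proof}
Recall that $v\in CH^2\cap C^1L^2$. From \eqref{equa-v} and \eqref{cont},
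\begin{align*}
 P'&=\int\Big(2\na^2\phi(\na v,\na\ol v)-\frac12\Delta^2\phi\,\rho+\rho X\cdot\na\Phi\Big)-\re\int\ol F\,(2X\cdot\na v+\Delta\phi\,v),\\
 Z'&=4\int\na^2\phi(X,J)-2\int|X|^2\im(\ol vF),\\
 \Omega'&=2\int\na\omega\cdot J-2\int\omega\im(\ol vF).
\end{align*}
We insert these into
\[
 t\cG'=-t\frac d{dt}H(z)+\frac Pt-P'-\frac Z{2t^2}+\frac{Z'}{4t}-\frac{2\Omega}{t^2}+\frac{\Omega'}t.
\]
We then use \eqref{J}, the relation $X\cdot\na\omega=0$, and
\[
 \na^2\phi(\na v,\na\ol v)=\na^2\phi(\na\wt v,\na\ol{\wt v})+\frac1t\na^2\phi(X,\wt J)+\frac\rho{4t^2}\na^2\phi(X,X).
\]
The terms in $|X|^2\rho$ cancel, and so do the terms in $\na^2\phi(X,X)\rho$. What is left is
\begin{equation}\label{G'}
 t\cG'=-2\int\na^2\phi(\na\wt v,\na\ol{\wt v})-\int\rho X\cdot\na\Phi-\frac{2\Omega}{t^2}+\frac1t\int Y\cdot\wt J+\mathcal E,
\end{equation}
where
\begin{align*}
 \mathcal E={}&-t\frac d{dt}H(z)+\frac12\int\Delta^2\phi\,\rho+\re\int\ol F\,(2X\cdot\na v+\Delta\phi\,v)\\
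 &-\frac1t\int\Big(\frac{|X|^2}2+2\omega\Big)\im(\ol vF).
\end{align*}
On the supports of $\Delta^2\phi$ and $F$ we have $v=v_0$. So, by \eqref{F0}, \eqref{v0} and \eqref{F},
\[
 |\mathcal E|\ls t^{1+\frac\delta2}+\|v_0\|_2^2+\|F\|_2\big(\|\na v_0\|_2+t^{-1}\|v_0\|_2\big)=o(t^\kappa).
\]

For $k\geq1$ we have $\na^2\phi=I$ on the support of $f_k$. On the support of $Y$ we have $\wt v=f_0$. Applying \eqref{IMS}, \eqref{F}, \eqref{C-split} and \eqref{Omega} to \eqref{G'}, we obtain
\begin{align*}
 t\cG'={}&-2\sum_kD_k-2\int\na^2\phi(\na f_0,\na\ol f_0)-\frac2{t^2}\int\omega|f_0|^2\\
 &+\frac1t\int Y\cdot\im(\ol f_0\na f_0)+o(t^\kappa).
\end{align*}
The first term is at most $o(t^\kappa)$, by \eqref{Dk}. The second is at most $2\ve\|\na f_0\|_2^2$. By \eqref{beta},
\[
 \frac1t|Y||f_0||\na f_0|\leq\frac{2\omega}{t^2}|f_0|^2+2L_2^2|\na f_0|^2.
\]
Hence $t\cG'\leq\beta\|\na f_0\|_2^2+o(t^\kappa)$.
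\end{proof}

\section{Construction of multi-bubble Bourgain-Wang solutions}\label{Sec-con}

\subsection{Bootstrap estimates}

\begin{proposition}\label{Prop-boot}
There is $T>0$ such that, for every $t_0\in(0,T)$, the solution with datum \eqref{data} exists on $[t_0,T]$ and satisfies \eqref{boot} and \eqref{shape} there.
\end{proposition}

\begin{proof}
By \eqref{initial}, the inequalities \eqref{boot} are strict at $t_0$ when $T$ is small. Suppose that they hold on $[t_0,t^*]$. By \eqref{initial} and Proposition \ref{Prop-coer}, $\cG(t_0)=o(t_0^\kappa)$. Theorem \ref{Thm-mono} gives $\cG'(s)\leq(\beta+o(1))s^{\kappa-1}$. Integrating and using Proposition \ref{Prop-coer} again,
\[
 \cN(t)\leq\Big(\frac\beta\kappa+o(1)\Big)t^\kappa.
\]
By Proposition \ref{Prop-mass} and Theorem \ref{Thm-trans},
\[
 \sum_k|\mu_k|\ls t^{2+\kappa},\qquad \sum_k\|\na h_k\|_2^2=M_*\sum_k\omega_k+o(1).
\]
Since $\beta<\kappa$, all three inequalities in \eqref{boot} are strict on $[t_0,t^*]$, provided that $T$ is small. The choice of $T$ does not depend on $t_0$ or $t^*$.

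Moreover, $u=z+e^{i\phi/2t}\sum_{k=0}^K\chi_kf_k$, so \eqref{boot} implies
\begin{equation}\label{H1}
 \|u(t)\|_2\ls1,\qquad \|\na u(t)\|_2\ls t^{-1}.
\end{equation}
The solution therefore cannot blow up while \eqref{boot} holds. A continuity argument completes the proof.
\end{proof}

\subsection{Proof of existence}

\begin{proof}[Proof of Theorem \ref{Thm-main}]
Let $t_n\downarrow0$, and let $u_n$ be the solution of Proposition \ref{Prop-boot} with $t_0=t_n$. On compact subintervals of $(0,T]$, \eqref{H1} shows that $u_n$ is bounded in $H^1$ and $\partial_tu_n$ is bounded in $H^{-1}$. By the Arzel\`a-Ascoli theorem, along a subsequence,
\[
 u_n(t)\rightharpoonup u(t)\quad\text{in }H^1\quad\text{for every }t\in(0,T].
\]
The convergence is strong in $L^{2p}_{loc}$, and hence $|u_n(t)|^2\rightharpoonup|u(t)|^2$ in $L^p$. For $\psi\in C_c^\infty$, \eqref{multi} then gives $B(|u_n|^2,u_n\psi)\to B(|u|^2,u\psi)$. So $u\in L^\infty_{loc}H^1$ solves \eqref{equa} in the sense of distributions. By the local theory, $u\in C((0,T];H^1)$.

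Define $f_k$ and $h_k$ from $u$ as before. For $k\geq1$ the cutoffs $\chi_k$ have compact support. Thus local compactness and weak lower semicontinuity give
\begin{equation}\label{limit}
\begin{gathered}
 \||h_k|-Q_k\|_2\ls t^{\frac\kappa8},\qquad \|\na h_k\|_2^2\leq\omega_kM_*+o(1),\\
 \|\na f_0\|_2^2+t^{-2}\|f_0\|_2^2\ls t^\kappa.
\end{gathered}
\end{equation}
On $\{R>\ell\}$ we have $u=z+e^{i\phi/2t}f_0$. So \eqref{limit} and \eqref{z-bdd} give \eqref{asym-out}.

We claim that
\begin{equation}\label{phase}
 \inf_{\gamma\in\R}\|h_k(t)-e^{i\gamma}Q_k\|_{H^1}\to0\qquad\text{as }t\downarrow0.
\end{equation}
Any sequence of times tending to $0$ has a subsequence along which $h_k\rightharpoonup h$ in $H^1$. By \eqref{limit}, $|h|=Q_k$, and the convergence is strong in $L^2$. Furthermore,
\[
 \|\na Q_k\|_2\leq\|\na h\|_2\leq\liminf\|\na h_k\|_2\leq\limsup\|\na h_k\|_2\leq\|\na Q_k\|_2.
\]
So the convergence is strong in $H^1$, and $\|\na h\|_2=\|\na Q_k\|_2$. Since $Q_k>0$ and
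\[
 |\na h|^2=|\na Q_k|^2+Q_k^2\,|\na(h/Q_k)|^2,
\]
the function $h/Q_k$ is a constant of modulus one. This proves \eqref{phase}.

Choose $\gamma_k(t)$ so that $\gamma_k(t)-\omega_k/t$ attains the infimum in \eqref{phase}. Since $(1-\chi_k)S_k=O(t^\infty)$ in $H^1$,
\[
 u-z-\sum_ke^{i\gamma_k}S_k=e^{\frac{i\phi}{2t}}\Big(\chi_0f_0+\sum_k\chi_k\Big(f_k-e^{i\gamma_k-\frac{i\omega_k}t}\,t^{-\frac d2}Q_k\Big(\frac{\cdot-x_k}t\Big)\Big)\Big)+O(t^\infty).
\]
Multiplication by $e^{i\phi/2t}\chi_k$ is bounded for the norm $\|\cdot\|_2+t\|\na\cdot\|_2$, uniformly in $t$. Hence \eqref{limit}, \eqref{phase} and \eqref{z-bdd} give \eqref{asym}. The limits \eqref{quant} follow from \eqref{asym} and \eqref{S}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{Cor-sol}]
We use the unitary Fourier transform. Define $z^*$ by $\ol{z^*}(x)=(2i)^{-d/2}\widehat u_+(x/2)$. Then (H2) holds. Let $u$ be given by Theorem \ref{Thm-main}, and set
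\[
 w(s,x):=s^{-\frac d2}e^{\frac{i|x|^2}{4s}}\,\ol u\Big(\frac1s,\frac xs\Big),\qquad s\geq\frac1T.
\]
Since $W$ is homogeneous of degree $-2$, $w$ solves \eqref{equa}. The transformation preserves the $L^2$ and $L^3L^q$ norms. It maps $S_k$ to $e^{\frac i2x_k\cdot x}Q_k(x-sx_k)$ times a phase that depends only on $s$. It maps $z^*$ to
\[
 (2is)^{-\frac d2}e^{\frac{i|x|^2}{4s}}\,\widehat u_+\Big(\frac x{2s}\Big),
\]
which differs from $e^{is\Delta}u_+$ by $o(1)$ in $L^2$. The conclusion now follows from \eqref{asym}.
\end{proof}

\section{Necessity of flatness in dimension two}\label{Sec-nec}

\begin{proof}[Proof of Theorem \ref{Thm-nec}]
We may assume that $x_0=0$. In the plane, the kernel $W$ has mean zero on circles centered at the origin. Since $m$ is not constant, $W$ does not vanish identically away from the origin. So, on the annulus $A:=\{1<|y|<2\}$, we can choose real functions $\psi_1,\psi_2\in C_c^\infty(A)$, with $\psi_1$ radial, such that
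\begin{equation}\label{psi}
 \int\psi_1=1,\qquad \int W\psi_1=0,\qquad \int\psi_2=0,\qquad \int W\psi_2=1.
\end{equation}
For small $r>0$ and $s\in(0,1]$, set
\[
 u_r(s,y):=u(r^2s,ry),\qquad \Phi_r(s,y):=r^2\big(U+\cL(|u|^2)\big)(r^2s,ry).
\]
Then $i\partial_su_r+\Delta u_r+\Phi_ru_r=0$. In this proof, $o(1)$ refers to the limit $r\to0$ and is uniform in $s\in(0,1]$.

$(i)$ \emph{The limiting potential.} We claim that
\begin{equation}\label{Phi-r}
 \|\Phi_r(s)-M_0W\|_{L^2(A)}=o(1).
\end{equation}
Split $|u|^2$ into its restrictions to $\{|x|<\ell\}$, $\{\ell<|x|<R_0\}$ and $\{|x|>R_0\}$, where $\ell=\ell(r^2s)$. Note that $\ell/r=o(1)$. By \eqref{nec-hyp}, the first part contributes
\[
 \int_{|x|<\ell}W(y-x/r)|u|^2dx=M_0W(y)+o(1),\qquad y\in A.
\]
The second part is bounded in $L^2$, by \eqref{nec-hyp} and the Sobolev inequality on these annuli, which satisfy a uniform cone condition. As $\cL$ is bounded on $L^2$, this part contributes $O(r)$ in $L^2(A)$. The third part and $U$ contribute $O(r^2)$, by the conservation of mass. This proves \eqref{Phi-r}.

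$(ii)$ \emph{The limiting equation.} By \eqref{nec-hyp},
\[
 \|\na u_r(s)\|_{L^2(A)}\leq\|\na z^*\|_{L^2(B_{2r}(0))}+o(1)=o(1).
\]
Let $c_r(s):=\int u_r(s)\psi_1$ and $C_r:=\sup_{0<s\leq1}|c_r(s)|$. The supremum is finite, because $c_r$ is continuous and $c_r(s)\to\int z^*(ry)\psi_1(y)\,dy$ as $s\downarrow0$. By Poincar\'e's inequality, $\|u_r(s)-c_r(s)\|_{L^2(A)}=o(1)$. Testing the equation and using \eqref{Phi-r}, we get for $j=1,2$
\begin{equation}\label{test}
 i\frac d{ds}\int u_r\psi_j=-M_0\,c_r(s)\int W\psi_j+o(1)(1+C_r).
\end{equation}

For $j=1$, \eqref{psi} and \eqref{test} show that the oscillation of $c_r$ on $(0,1]$ is $o(1)(1+C_r)$. For $j=2$ we have $\int u_r\psi_2=o(1)$, so integrating \eqref{test} gives
\[
 \int_0^1c_r(s)\,ds=o(1)(1+C_r).
\]
Together these yield $C_r=o(1)(1+C_r)$, that is, $C_r\to0$.

Letting $s\downarrow0$, we conclude that $\int z^*(ry)\psi_1(y)\,dy\to0$ as $r\to0$. Finally, Poincar\'e's inequality on $B_2(0)$ gives
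\[
 \|z^*(r\,\cdot)\|_{L^2(B_2(0))}\ls\Big|\int z^*(ry)\psi_1(y)\,dy\Big|+\|\na z^*\|_{L^2(B_{2r}(0))}\to0.\qedhere
\]
\end{proof}

\section{Appendix}

\noindent{\bf Ground states.}
For the two models the following facts are classical \cite{Ci92,PSSW94,KLR09}. We include the standard argument, which covers every symbol in (H1). By (H1), \eqref{multi} and \eqref{interp},
\[
 C_*:=\sup_{f\in H^1\setminus\{0\}}\frac{B(|f|^2,|f|^2)}{\|f\|_2^2\|\na f\|_2^2}\in(0,\infty),
\]
and \eqref{GN} holds with $M_*=2/C_*$.

Take a maximizing sequence $f_n\geq0$ with $\|f_n\|_2=\|\na f_n\|_2=1$. Then $\|f_n\|_{2p}\gtrsim1$, and $2p>2$ is $H^1$-subcritical. So, after translations and along a subsequence, $f_n\rightharpoonup f\neq0$ in $H^1$ \cite{L83}. With $g_n:=f_n-f$, we have $fg_n\to0$ and $g_n^2\rightharpoonup0$ in $L^p$. Put $a_1=\|f\|_2^2$ and $a_2=\|\na f\|_2^2$, both in $(0,1]$. Then
\[
 C_*=B(f^2,f^2)+\lim_nB(g_n^2,g_n^2)\leq C_*\big(a_1a_2+(1-a_1)(1-a_2)\big).
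\]
This forces $a_1=a_2=1$, so $f$ is a maximizer. A change of amplitude and a dilation give \eqref{Q}.

The Euler-Lagrange equation of any $Q$ satisfying \eqref{Q} is $-\Delta Q+\omega Q=\cL(Q^2)Q$. By \eqref{multi} and induction, $Q\in H^s$ for all $s$. Hence $\cL(Q^2)$ is bounded and tends to zero at infinity. Positivity and exponential decay then follow from the maximum principle and elliptic estimates.

\medskip
\noindent{\bf Proof of Lemma \ref{Lem-C}.}
By density it suffices to consider $f,g\in C_c^\infty$. Since $\na W$ is odd, \eqref{C-kernel} holds when the supports are disjoint.

If $d\geq3$, then \eqref{C-kernel} holds for all such $f,g$. To see this, replace $W$ by an even mollification and pass to the limit by dominated convergence. The kernel is $O(|x-y|^{-2})$, so the bound follows from the Hardy-Littlewood-Sobolev inequality.

If $d=2$, then $p=2$ and
\[
 \cC(f,g)=\sum_{j=1}^2\int f\,[X_j,\partial_j\cL]g.
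\]
The symbol $\xi_jm(\xi)$ is Lipschitz. So, in Fourier variables, the commutator has a kernel bounded by $C|\xi-\xi'||\widehat X_j(\xi-\xi')|$. By Young's inequality, it is bounded on $L^2$.

For the last assertion, set $f_\lambda(x):=\lambda^df(x_0+\lambda(x-x_0))$. Then $B(f_\lambda,f_\lambda)=\lambda^2B(f,f)$. Differentiating at $\lambda=1$ gives $\int f\,(x-x_0)\cdot\na\cL f=-B(f,f)$, which is the claim. \hfill$\square$

\end{document}
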